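\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\dg}[1]{\;\begin{tikzpicture}[baseline=-.5ex,scale=.38]\draw #1;\end{tikzpicture}\;}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Short proofs of two skein theoretic deformation theorems}
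\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snyder and Spencer showed that quantum $G_2$ (as a pivotal category) and the trivalent form of Deligne's $S_t$ (as a ribbon category) can be deformed only by moving their parameters. We give simpler proofs of these results and of the recognition theorems behind them. For $S_t$, writing rotation as a product of crossings shows that the twist eigenvalues $\alpha$ of the strand and $\beta$ of the vertex satisfy $\beta^2=\alpha=\beta^3$, which forces the braiding to be symmetric. For $G_2$, all the structure constants are found by attaching a rung and a cap to the pentagon.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the classification, due to Snyder and Spencer \cite{SS}, of the infinitesimal deformations of two categories generated by a trivalent vertex. One is Kuperberg's $G_2$ spider, with parameter $x=q+q^{-1}$. The other is the category $\cS_t$ interpolating the standard $(n-1)$-dimensional representations of the symmetric groups, whose completion for $t\neq0$ is Deligne's $\mathrm{Rep}(S_t)$. We state the results loosely here. The exact versions, over a commutative ring, are Theorems \ref{thm:G2} and \ref{thm:St} and their corollaries.

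The classification rests on two recognition theorems.

\begin{theorem}[\cite{Kup94,SS}]\label{thm:introG2}
Suppose that in a trivalent category $\cC$ the acyclic planar diagrams are a basis of the $k$-box space for $k\leq5$, and that the trees appear in the pentagon with invertible coefficient. Then $\cC$ receives a functor from a $G_2$ spider.
\end{theorem}

\begin{theorem}[\cite{SS}]\label{thm:introSt}
Suppose that in a trivalent ribbon category $\cC$ the three pairings and the tree $I$ are a basis of the $4$-box space, that the $-1$-eigenspace of rotation there has rank one, and that the identity appears in the tree $H$ with invertible coefficient. Then $\cC$ receives a ribbon functor from some $\cS_t$.
\end{theorem}

The hypotheses persist under deformation, with the following consequence.

\begin{corollary}[\cite{SS}]
The infinitesimal pivotal deformations of the $G_2$ spider are obtained by moving $x$, and the infinitesimal ribbon deformations of $\cS_t$ are obtained by moving $t$.
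\end{corollary}

We keep the strategy of \cite{SS}, which is to deduce deformation results from recognition theorems. We replace the three computations on which it depends.

The main point of Theorem \ref{thm:introSt} is that the braiding must be symmetric. Snyder and Spencer obtain this from an isotopy between two knotted graphs, expanding both sides by a skein relation and comparing coefficients. We use instead a general fact. Say a crossing acts on the cap by $\alpha$. If a rotation invariant functional on $k$-boxes is multiplied by $\beta$ under a crossing, then $\alpha=\beta^{k-1}$, because rotation is a product of $k-1$ crossings and a twist. The hypotheses supply such functionals for $k=3$ and $k=4$ with the same $\beta$, so $\alpha=\beta=1$. The case $k=3$ is well known; see \cite[Lemma 2.5]{SaW}, and the proof of \cite[Lemma 8.2]{MPS} for the computation of rotation through crossings. Our observation is that the same argument for $k=4$ proves the theorem.

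To apply Theorem \ref{thm:introSt} one needs a basis of $\cS_t$. In \cite[\S4]{SS} it is reached through a two-parameter cobordism category, its idempotent completion, and a comparison of three families of diagrams. We evaluate the diagrams on explicit vectors in $\CC^n$.

For Theorem \ref{thm:introG2}, the proof in \cite{SS} quotes the eleven equations that Kuperberg derives by going through the pairs of adjacent small faces. We give a complete proof which only attaches a rung and a cap to the pentagon. The method is still Kuperberg's, and the five equations we meet are on his list. The saving is that the other configurations are never examined.

According to \cite{SS}, work in progress of Etingof and Snowden \cite{ES} extends the deformation result for $S_t$ to oligomorphic groups. We have not seen that work and make no comparison with it.

Section \ref{sec:background} fixes notation, and Section \ref{sec:G2} treats $G_2$. Section \ref{sec:St} finds the basis of $\cS_t$, and Section \ref{sec:main} proves the recognition and deformation theorems for $\cS_t$. Apart from the graphical calculus we quote only two facts, both about the undeformed categories: the web basis of the $G_2$ spider and the construction of Deligne's category. Neither is used in the recognition theorems.

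\section{Background}\label{sec:background}

\subsection{Trivalent categories}

Our conventions are those of \cite{SS}, adapted there from \cite{MPS,MST}. Let $R$ be a commutative ring. Let $\cC$ be an $R$-linear pivotal category whose objects are, up to isomorphism, the tensor powers of an object $X$ with a symmetric self-duality $s$. Write $\ca\colon X^{\otimes2}\to\one$ and $\cu\colon\one\to X^{\otimes2}$ for the resulting cap and cup. Juxtaposition denotes composition, $1$ denotes an identity morphism, and pictures are read upwards.

The \emph{$k$-box space} is $\cC^k=\Hom(X^{\otimes k},\one)$. We identify $\Hom(X^{\otimes m},X^{\otimes n})$ with $\cC^{m+n}$ by bending the outputs down on the right. \emph{Rotation} is the automorphism of $\cC^k$ given by
\[
\rho\colon\ \ca(g\otimes1)\longmapsto\ca(1\otimes g),\qquad g\in\Hom(X^{\otimes(k-1)},X).
\]

\begin{definition}
Let $\tau\colon X^{\otimes2}\to X$ be such that $Y=\ca(\tau\otimes1)$ is fixed by $\rho$. We call $(\cC,X,s,\tau)$ a \emph{trivalent category} if planar trivalent diagrams span all box spaces, $\cC^1=0$, and $\cC^0$, $\cC^2$, $\cC^3$ are freely generated by the empty diagram, $\ca$, $Y$ respectively. A \emph{trivalent ribbon category} is defined likewise, with $\cC$ ribbon and with crossings allowed in the diagrams. A \emph{trivalent (ribbon) functor} is a pivotal (ribbon) functor preserving $X$, $s$ and $\tau$.
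\end{definition}

If a category is presented by relations among diagrams, a trivalent functor from it to $\cC$ exists exactly when those relations hold in $\cC$. A trivalent functor which is bijective on box spaces is an equivalence.

Let $\tau^*\colon X\to X^{\otimes2}$ be the rotated vertex. The acyclic planar diagrams in $\cC^4=\End(X^{\otimes2})$ are the identity $1$ and
\[
E=\cu\ca=\dg{(-.7,-1) arc(180:0:.7) (-.7,1) arc(180:360:.7)},\qquad
I=\tau^*\tau=\dg{(-.7,-1)--(0,-.35)--(.7,-1) (0,-.35)--(0,.35) (-.7,1)--(0,.35)--(.7,1)},\qquad
H=(1\otimes\tau)(\tau^*\otimes1)=\dg{(-.7,-1)--(-.7,1) (.7,-1)--(.7,1) (-.7,0)--(.7,0)}.
\]
In the ribbon case $c\in\End(X^{\otimes2})$ denotes the braiding. Rotation interchanges
\[
1\leftrightarrow E,\qquad I\leftrightarrow H,\qquad c\leftrightarrow c^{-1}.
\]
The lollipops $\tau\cu$ and $\ca\tau^*$ vanish because $\cC^1=0$.

For $u\in R^\times$, the \emph{rescaling} $\cC[u]$ is $(\cC,X,us,u\tau)$. Rescaling multiplies $\ca$ and $\tau$ by $u$ and $\cu$ by $u^{-1}$, and it fixes $\tau^*$ and $c$. Hence it multiplies $I$ and $H$ by $u$, and fixes $E$ and the circle.

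\subsection{Deformations}

Let $A$ be a commutative ring, let $J$ be an ideal contained in its Jacobson radical, and let $R=A/J$. Thus an element of $A$ which is a unit modulo $J$ is a unit. The infinitesimal deformations classified in \cite{SS} are the case $A=\CC[h]/h^2$, $J=(h)$. The rings $\CC[h]/h^{n+1}$ and $\CC[[h]]$ are also allowed.

\begin{definition}
A \emph{deformation over $A$} of an $R$-linear trivalent (ribbon) category $\cC_0$ is an $A$-linear trivalent (ribbon) category $\cC$ whose box spaces are free of finite rank and whose reduction modulo $J$ is trivalent equivalent to $\cC_0$. Deformations which differ by a trivalent equivalence, or by multiplying $s$ and $\tau$ by units congruent to $1$ modulo $J$, are called \emph{equivalent}.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $\cC$ be a deformation of $\cC_0$. Diagrams which form a basis of $\cC_0^k$ also form a basis of $\cC^k$.
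\end{lemma}
\begin{proof}
Their matrix in any basis of $\cC^k$ is square, and its determinant is a unit modulo $J$.
\end{proof}

As noted in \cite[\S2.2]{SS}, over $\CC[h]/h^2$ this definition covers pivotal and ribbon deformations in the usual sense. Indeed, one can lift $\ca$ and $Y$ arbitrarily and average the lifts over rotation, and diagrams then span by the proof of Lemma \ref{lem:lift}. Since idempotents lift modulo $h$, one may also pass to additive and idempotent completions.

\section{Pivotal deformations of the \texorpdfstring{$G_2$}{G2} spider}\label{sec:G2}

We write $\delta$, $\kappa$, $\gamma$ for the values of the circle, the bigon and the triangle. Thus
\[
\ca\cu=\delta,\qquad \ca H=\kappa\ca,\qquad H\cu=\kappa\cu,\qquad H\tau^*=\gamma\tau^*.
\]
The square is $H^2$. We view $5$-boxes as morphisms $X^{\otimes3}\to X^{\otimes2}$, and define a tree $T$ and the pentagon $P$ by
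\[
T=(\tau\otimes\tau)(1\otimes\tau^*\otimes1)=\dg{(-1,-1.2)--(-1,1.2) (1,-1.2)--(1,1.2) (0,-1.2)--(0,-.6) (-1,0)--(0,-.6)--(1,0)},
\qquad
P=HT=\dg{(-1,-1.2)--(-1,1.2) (1,-1.2)--(1,1.2) (0,-1.2)--(0,-.6) (-1,0)--(0,-.6)--(1,0) (-1,.7)--(1,.7)}.
\]
There are ten acyclic planar $5$-boxes. Five are disconnected:
\[
F_1=\tau\otimes1,\quad F_2=1\otimes\tau,\quad K_1=\ca\otimes\tau^*,\quad K_2=\tau^*\otimes\ca,\quad Z=\cu Y.
\]
The other five are the trees $T$, $HF_1$, $HF_2$, $IF_1$, $IF_2$. Put $F=F_1+F_2$ and $K=K_1+K_2$. When the acyclic diagrams are bases, the rotational symmetry of the square and the pentagon forces their expansions to take the form
\begin{align}
H^2&=-a(I+H)+b(1+E),\label{eq:square}\\
P&=e_1(T+HF+IF)+e_2(F+K+Z).\label{eq:pentagon}
\end{align}

\begin{definition}
For $x\in R$, the spider $G_2(R,x)$ is the category of $R$-linear combinations of planar trivalent diagrams in which the lollipop is zero and the other faces with at most five sides are reduced as above, with
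\begin{gather*}
a=x,\qquad b=x+1,\qquad e_1=1,\qquad e_2=-1,\qquad \gamma=x^2-1,\\
\kappa=-(x+1)(x^2-2),\qquad \delta=x^5+x^4-5x^3-4x^2+6x+3.
\end{gather*}
\end{definition}

Call a planar diagram \emph{non-elliptic} if it has no closed component and no internal face with fewer than six sides.

\begin{proposition}[\cite{Kup94,Kup96,SiW}]\label{prop:webs}
The non-elliptic diagrams with $k$ endpoints form a finite basis of $G_2(R,x)^k$. For $k\leq5$ they are exactly the acyclic diagrams.
\end{proposition}

The references take $x=q+q^{-1}$. This suffices: spanning needs no division, independence over $\CC(q)$ implies independence over $\ZZ[x]$, and every other case is a base change from $\ZZ[x]$.

\begin{theorem}\label{thm:G2}
Let $\cC$ be a trivalent category over $R$ in which the acyclic planar diagrams are bases of $\cC^4$ and $\cC^5$. Define $a$ and $e_1$ by \eqref{eq:square} and \eqref{eq:pentagon}. If $e_1\in R^\times$, there is a trivalent functor $G_2(R,e_1^{-1}a)\to\cC[e_1^{-1}]$.
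\end{theorem}
\begin{proof}
Rescaling by $u$ multiplies both $a$ and $e_1$ by $u$, so we may assume $e_1=1$. Write \eqref{eq:square} as
\begin{equation}\label{eq:square2}
(H+a)H=b+bE-aI.
\end{equation}
We compute $(H+a)P$ in two ways, writing $\equiv$ for equality modulo the span of $F$ and $K$.

The diagram $\ca T$ is a triangle and $\tau T$ is a square, so $ET=\gamma Z$ and $IT=-aIF+bK$. Applying \eqref{eq:square2} to $T$ therefore gives
\[
(H+a)P\equiv bT+a^2IF+b\gamma Z.
\]
On the other hand, $EF=2Z$, so \eqref{eq:square2} gives $(H+a)HF\equiv2bZ-aIF$. Applying $H+a$ to each term of \eqref{eq:pentagon}, we get
\begin{align*}
(H+a)P&\equiv(P+aT)+(2bZ-aIF)+(\gamma+a)IF+e_2\bigl(HF+(\kappa+a)Z\bigr)\\
&\equiv(1+a)T+(1+e_2)HF+(1+\gamma)IF+\bigl(2b+e_2(1+a+\kappa)\bigr)Z.
\end{align*}
The four coefficients give, in turn,
\[
b=a+1,\qquad e_2=-1,\qquad\gamma=a^2-1,\qquad\kappa=b(1-\gamma)=-(a+1)(a^2-2).
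\]
Finally, applying $\ca$ to \eqref{eq:pentagon} gives $\kappa\gamma Y=(\gamma+2\kappa-2-\delta)Y$. Hence
\[
\delta=(\gamma-2)(1-\kappa)=a^5+a^4-5a^3-4a^2+6a+3.\qedhere
\]
\end{proof}

That this last equation determines $\delta$ without division was pointed out in \cite[\S3]{SS}.

\begin{corollary}\label{cor:G2}
Every deformation of $G_2(R,x)$ over $A$ is equivalent to $G_2(A,x')$ for some lift $x'\in A$ of $x$.
\end{corollary}
\begin{proof}
Let $\cC$ be a deformation. By Proposition \ref{prop:webs} and Lemma \ref{lem:lift}, the acyclic diagrams are bases of $\cC^4$ and $\cC^5$. Modulo $J$ we have $e_1=1$ and $a=x$. So $x'=e_1^{-1}a$ lifts $x$, and $\cC[e_1^{-1}]$ is a deformation equivalent to $\cC$. Theorem \ref{thm:G2} gives a trivalent functor $G_2(A,x')\to\cC[e_1^{-1}]$. By Lemma \ref{lem:lift} it sends each non-elliptic basis to a basis, so it is an equivalence.
\end{proof}

\begin{remark}
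The statements in \cite{SS} about representations and tilting modules of $U_q(\mathfrak g_2)$ are Corollary \ref{cor:G2} read through the identifications of those categories with the completed spider. See \cite[\S3]{SS} for the identifications, to which we add nothing.
\end{remark}

\section{The trivalent form of Deligne's \texorpdfstring{$S_t$}{St}}\label{sec:St}

The following presentation is taken from \cite{SS}, which follows \cite[\S6.2.1]{MST}. It is a categorical form of the quasi-partition algebras of \cite{DO}.

\begin{definition}\label{def:St}
For $t\in R$, let $\cS_t(R)$ be the ribbon category of $R$-linear combinations of knotted trivalent diagrams modulo
\[
\ca\cu=t-1,\quad\ \tau\cu=0,\quad\ \ca c=\ca,\quad\ \tau c=\tau,\quad\ c=c^{-1},\quad\ H+1=I+E.
\]
\end{definition}

The presentation in \cite{SS} also lists the bigon relation $\tau\tau^*=t-2$, which follows by applying $\ca$ to the last relation.

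In $\cS_t(R)$ a diagram depends only on its underlying abstract graph with labelled endpoints. For a partition $\pi$ of $\{1,\dots,k\}$ without singletons, let $D_\pi$ be the forest which joins the points of each block by a left-bracketed tree. For $k=4$ these forests are $1$, $E$, $c$, $I$.

In the next proof, the spanning argument is the one in \cite{SS}. The forms $M_\sigma$ are the usual invariants from the theory of partition algebras \cite{HR}, and specializing $t$ to large integers is a standard device for Deligne's categories \cite{Del,CO}.

\begin{proposition}\label{prop:basis}
The $D_\pi$ are a basis of $\cS_t(R)^k$. In particular, $\cS_t(R)$ is a trivalent ribbon category.
\end{proposition}
\begin{proof}
Modulo diagrams with fewer vertices, we may replace $I$ by $H$ at any edge joining two distinct vertices. Such moves shrink any cycle to a lollipop, and they connect any two trees with the same leaves. Circles are scalars, so the $D_\pi$ span by induction on the number of vertices.

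By base change, it is enough to prove independence over the polynomial ring $\ZZ[t]$. A nonzero polynomial has finitely many roots, so it is enough to do so for $R=\CC$ and $t=n$ an integer greater than $k$. Give $\CC^n$ the pointwise product, let $\mu\colon\CC^n\to\CC$ be the mean, and put
\begin{equation}\label{eq:model}
X=\ker\mu,\qquad\ca(v,w)=\mu(vw),\qquad\tau(v,w)=vw-\mu(vw).
\end{equation}
With $c$ the flip, these satisfy Definition \ref{def:St}. Indeed, $\dim X=n-1$, and the forms $\ca$ and $Y=\mu(v_1v_2v_3)$ are symmetric. The lollipop is an $S_n$-invariant vector of $X$, hence zero. Lastly $I+E$ is the form $\mu(v_1v_2v_3v_4)$, so it equals its rotation $H+1$.

For a partition $\sigma$ consider the form $M_\sigma=\prod_{C\in\sigma}\mu\bigl(\prod_{i\in C}v_i\bigr)$. It vanishes on $X^{\otimes k}$ if $\sigma$ has a singleton. By the formula for $\tau$,
\begin{equation}\label{eq:triangular}
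D_\pi=M_\pi+(\text{a combination of the $M_\sigma$ with $\sigma$ strictly finer than $\pi$}).
\end{equation}
So we need only show that the $M_\sigma$ without singletons are independent on $X^{\otimes k}$. Given $\pi$ without singletons and a block $B\in\pi$, choose a vector supported on $B\subset\{1,\dots,n\}$ whose entries there are the $|B|$ distinct $|B|$th roots of unity. It lies in $X$, and we take it as $v_i$ for every $i\in B$. For nonempty $C$, the mean of $\prod_{i\in C}v_i$ is then nonzero exactly when $C$ is a block of $\pi$. Hence $M_\sigma(v_1,\dots,v_k)\neq0$ exactly when $\sigma=\pi$.
\end{proof}

The next statement, also in \cite{SS}, serves only to translate our results into the language of Deligne's category.

\begin{corollary}\label{cor:Deligne}
For $t\in\CC^\times$, the additive and idempotent completion of $\cS_t(\CC)$ is equivalent to $\mathrm{Rep}(S_t)$.
\end{corollary}
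\begin{proof}
By construction \cite{Del,CO}, $\mathrm{Rep}(S_t)$ is the completion of the symmetric category of tensor powers of a commutative Frobenius algebra $W$ of dimension $t$. Its counit takes the value $t$ on the unit, and, with $\mu$ the counit divided by $t$, the $M_\sigma$ for all partitions $\sigma$ are a basis of $\Hom(W^{\otimes k},\one)$. Write $W=\one\oplus X$ with $X=\ker\mu$. The forms vanishing on $X^{\otimes k}$ are spanned by those which factor through $\mu$ in some variable, hence by the $M_\sigma$ with a singleton. The remaining $M_\sigma$ are therefore a basis of $\Hom(X^{\otimes k},\one)$. In particular the lollipop vanishes, and \eqref{eq:model} defines a functor $\cS_t(\CC)\to\mathrm{Rep}(S_t)$ as before. It is fully faithful by \eqref{eq:triangular}, and $W=\one\oplus X$ lies in the completion of its image.
\end{proof}

\section{Recognition and ribbon deformations of \texorpdfstring{$\cS_t$}{St}}\label{sec:main}

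In any trivalent ribbon category $\cC$ there are scalars $\alpha$ and $\beta$ with
\[
\ca c=\alpha\ca,\qquad\tau c=\beta\tau.
\]
They are units because $c$ is invertible. Let $c_i\in\End(X^{\otimes k})$ be the crossing $c$ on strands $i$ and $i+1$.

\begin{lemma}\label{lem:rotation}
Let $k\geq2$, and let $\lambda\colon\cC^k\to R$ be a surjective linear map with $\lambda(\rho f)=\lambda(f)$ and $\lambda(fc_1)=\beta\lambda(f)$ for all $f$. Then $\alpha=\beta^{k-1}$.
\end{lemma}
\begin{proof}
Since $\rho(fc_i)=\rho(f)c_{i+1}$, every $c_i$ multiplies $\lambda$ by $\beta$. Choose $f=\ca(g\otimes1)$ with $\lambda(f)=1$. Naturality of the braiding says that $c(1\otimes g)=(g\otimes1)c_{k-1}\cdots c_1$. Composing with $\ca$ gives $\alpha\,\rho(f)=fc_{k-1}\cdots c_1$. Now apply $\lambda$.
\end{proof}

\begin{theorem}\label{thm:St}
Let $\cC$ be a trivalent ribbon category over $R$ in which $1,E,c,I$ is a basis of $\cC^4$. Suppose that the $-1$-eigenspace of $\rho$ on $\cC^4$ is free of rank one, or more generally that
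\begin{equation}\label{eq:star}
\rho\text{ acts trivially on }\cC^4/R(1-E).\tag{$*$}
\end{equation}
Then $\alpha=\beta=1$ and $c=c^{-1}$. Let $t-1$ be the value of the circle, and let $y$ be the coefficient of $1$ in $H$. If $y\in R^\times$, there is a trivalent ribbon functor $\cS_t(R)\to\cC[-y^{-1}]$.
\end{theorem}
\begin{proof}
The $-1$-eigenspace contains every $f-\rho f$. If it is free of rank one, it is generated by its element $1-E$, since that element has a coordinate equal to $1$. So \eqref{eq:star} holds in either case, and for some $z\in R$ we have
\[
H-I=y(1-E),\qquad c-c^{-1}=z(1-E).
\]

Lemma \ref{lem:rotation} applies to the coefficient of $Y$ on $\cC^3$. It also applies to the coefficient of $I$ on $\cC^4$. That functional is rotation invariant by \eqref{eq:star}, so it vanishes on $1$, $E$, $c^{\pm1}$, and composition with $c$ sends the spanning set $1,E,c^{-1},I$ to $c,\alpha E,1,\beta I$. Therefore
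\[
\beta^2=\alpha=\beta^3,
\]
so $\alpha=\beta=1$. Then $z\tau=\tau(c-c^{-1})=0$, so $c=c^{-1}$. If $y$ is a unit, rescaling by $-y^{-1}$ gives the remaining relation $H+1=I+E$.
\end{proof}

\begin{remark}
This contains the recognition theorem of \cite[\S5]{SS}, where $y$ is called $y_1$ and where $2$ is also assumed to be invertible. Condition \eqref{eq:star} holds for $\cS_t(R)$ itself over every ring, including those of characteristic two.
\end{remark}

\begin{corollary}\label{cor:St}
Suppose that $2\in A^\times$. Every ribbon deformation of $\cS_t(R)$ over $A$ is equivalent to $\cS_{t'}(A)$ for some lift $t'\in A$ of $t$.
\end{corollary}
\begin{proof}
Let $\cC$ be a deformation, with circle value $t'-1$. By Proposition \ref{prop:basis} and Lemma \ref{lem:lift}, $1,E,c,I$ is a basis of $\cC^4$. On the free module $\cC^4/A(1-E)$, the involution $\rho$ is the identity modulo $J$. So $\rho+1$ is invertible there, and $(\rho+1)(\rho-1)=0$ gives \eqref{eq:star}. Modulo $J$ we have $y=-1$, so $\cC[-y^{-1}]$ is a deformation equivalent to $\cC$. Theorem \ref{thm:St} gives a trivalent ribbon functor $\cS_{t'}(A)\to\cC[-y^{-1}]$. By Lemma \ref{lem:lift} it sends each basis $\{D_\pi\}$ to a basis, so it is an equivalence.
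\end{proof}

\begin{remark}
Conversely, every lift of $x$ or $t$ does define a deformation, by Propositions \ref{prop:webs} and \ref{prop:basis}. With $A=\CC[h]/h^2$, Corollaries \ref{cor:G2} and \ref{cor:St} are the two deformation theorems of \cite{SS}, for all $x,t\in\CC$. By Corollary \ref{cor:Deligne}, the second applies to Deligne's $\mathrm{Rep}(S_t)$ whenever $t\neq0$.
\end{remark}

\begin{thebibliography}{Kup96}

\bibitem[CO11]{CO}
J.~Comes and V.~Ostrik, \emph{On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$}, Adv. Math. \textbf{226} (2011), 1331--1377.

\bibitem[DO14]{DO}
Z.~Daugherty and R.~Orellana, \emph{The quasi-partition algebra}, J. Algebra \textbf{404} (2014), 124--151.

\bibitem[Del07]{Del}
P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res. Stud. Math., vol.~19, 2007, pp.~209--273.

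\bibitem[ES]{ES}
P.~Etingof and A.~Snowden, \emph{Deformations of symmetric tensor categories}, work in progress, as cited in \cite{SS}.

\bibitem[HR05]{HR}
T.~Halverson and A.~Ram, \emph{Partition algebras}, European J. Combin. \textbf{26} (2005), 869--921.

\bibitem[Kup94]{Kup94}
G.~Kuperberg, \emph{The quantum $G_2$ link invariant}, Internat. J. Math. \textbf{5} (1994), 61--85.

\bibitem[Kup96]{Kup96}
G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[MPS17]{MPS}
K.~Morrison, E.~Peters, and N.~Snyder, \emph{Categories generated by a trivalent vertex}, Selecta Math. (N.S.) \textbf{23} (2017), 817--868.

\bibitem[MST26]{MST}
K.~Morrison, N.~Snyder, and D.~Thurston, \emph{Towards the quantum exceptional series}, Mem. Amer. Math. Soc. \textbf{321} (2026), no.~1637.

\bibitem[SaW22]{SaW}
A.~Savage and B.~W. Westbury, \emph{Quantum diagrammatics for $F_4$}, arXiv:2204.11976.

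\bibitem[SiW07]{SiW}
A.~S. Sikora and B.~W. Westbury, \emph{Confluence theory for graphs}, Algebr. Geom. Topol. \textbf{7} (2007), 439--478.

\bibitem[SS26]{SS}
N.~Snyder and B.~Spencer, \emph{Skein theory and deformations}, arXiv:2609.19329.

\end{thebibliography}

\end{document}
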